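# Boundary overlap in the open XXZ chain from a commutator determinant

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short proof of the formula of Abetian, Kitanine and Terras for the overlap between the ground states of two massive open XXZ chains that differ by one boundary field. The proof covers all their configurations of the fields, with exponentially small corrections in the length. The overlap is reduced to the determinant of a multiplicative commutator, as in Widom's proof of the strong Szegő theorem.

## 1 Introduction

When the magnetic field at one end of an open spin chain is changed suddenly, the old ground state spreads over the eigenstates of the new Hamiltonian. The first quantity to determine is the weight of the new ground state in this expansion. For the XXZ chain with longitudinal boundary fields and $\Delta>1$, Abetian, Kitanine and Terras [1] showed that this weight converges exponentially fast as the chain grows. Depending on the fields, the limit is either zero or a ratio of double $q$-Pochhammer symbols.

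Their derivation starts from the Slavnov formula for open chains [2–4] and from the known Bethe roots of the ground state [5, 6]. They invert the Gaudin matrix asymptotically by the method of [7], and evaluate the resulting elliptic Cauchy determinant. The products over roots are then computed through integral equations, for each configuration of boundary roots in turn. According to [1], Weston found the same expression for the half-infinite chain using $q$-vertex operators; see also [8]. Finite-size overlaps for some non-longitudinal fields have since been obtained in [9].

We start from the same two published inputs, recalled in sections 2.2 and 2.3, and use no result of [1]. We read the Slavnov matrix as the matrix of Baxter's difference operator. After division by the transfer matrix eigenvalue, this operator converges in trace norm, and its limit is built from the two reflections $z\mapsto1/z$ and $z\mapsto q^2/z$. Splitting its symbol into one invariant factor for each reflection leaves the determinant of a commutator. No elliptic function, integral equation or inverse Gaudin matrix is needed, and a single estimate handles all boundary roots. Trace norm convergence also controls the error, although the size of the determinants grows with the chain.

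Several ingredients are classical. Fredholm forms of Slavnov determinants appear in [10, 11]. Determining a Baxter polynomial from a zero-free annulus is a standard Wiener–Hopf argument [12]. The commutator method is Widom's [13], and it was adapted to Toeplitz plus Hankel operators by Basor and Ehrhardt [14].

Section 2 fixes the notation and states the inputs. Section 3 gives an exact Fredholm representation of the overlap, and section 4 computes its limit. The theorem is stated, and its cases assembled, in section 5.

## 2 The open XXZ chain with longitudinal boundary fields

The Hamiltonian is

$$
\mathbf H=\sum_{m=1}^{L-1}\big[\sigma^x_m\sigma^x_{m+1}+\sigma^y_m\sigma^y_{m+1}+\Delta(\sigma^z_m\sigma^z_{m+1}-1)\big]+h^-\sigma^z_1+h^+\sigma^z_L .
$$

We put $\Delta=\cosh\zeta$ with $\zeta>0$, $q=e^{-\zeta}$, $h^\pm=-\sinh\zeta\coth\xi^\pm$, and

$$
p_\pm=e^{-2\xi^\pm}=\frac{h^\pm+\sinh\zeta}{h^\pm-\sinh\zeta}.
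$$

Reversing all spins changes $h^\pm$ into $-h^\pm$, and $p_\pm$ into $1/p_\pm$.

The anisotropy and the fields are fixed, and $L$ is large. We write $X\approx Y$ if $X-Y=O(e^{-cL})$ for some $c>0$, which is the meaning of $O(L^{-\infty})$ in [1]. For functions, the bound is uniform on each compact subset of the set considered.

### 2.1 Bethe states

The Bethe states [15] are $|\{\lambda\}\rangle=\prod_{m=1}^N\mathcal B(\lambda_m)|0\rangle$ and $\langle\{\lambda\}|=\langle0|\prod_{m=1}^N\mathcal C(\lambda_m)$, where $|0\rangle$ has all spins up. The operators $\mathcal B,\mathcal C$ are the off-diagonal entries of the boundary monodromy matrix, normalised as in [6]. They do not depend on $h^-$.

We use the variables $z=e^{2i\lambda}$ and $x=x(z)=z+1/z$. A function of $z$ is called *symmetric* if it is invariant under $z\mapsto1/z$. Polynomials in $x$ are regarded as symmetric functions of $z$. With $z_m=e^{2i\lambda_m}$ and $x_m=x(z_m)$, set

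$$
Q=\prod_{m=1}^N(x-x_m),\qquad P_m=\frac{Q}{x-x_m},
$$

$$
k(z)=\Big(1-\frac{qp_-}{z}\Big)\Big(1-\frac{qp_+}{z}\Big),\qquad
\mathsf a(z)=z^{-L-1}(1-z/q)^{2L}\,k(1/z).
$$

(At $h=\pm\sinh\zeta$ one rescales the boundary $K$-matrix. If $p=\infty$, the factor $1-qp/z$ is read as $1/z$. Nothing below is affected.)

The Bethe equations say that the numerator of

$$
H_m(z)=\frac{\mathsf a(z)P_m(q^2z)-\mathsf a(1/z)P_m(q^2/z)}{(z-1/z)(x-x_m)} \tag{1}
$$

vanishes at $z_m$. Each $H_m$ is then a polynomial in $x$.

### 2.2 Scalar products

If $\{\lambda\}$ solves the Bethe equations and $\{\mu\}$ is any set of $N$ parameters, then [3, 4]

$$
\langle\{\lambda\}|\{\mu\}\rangle
=C(\{\lambda\})\,\frac{\prod_l\sin(2\mu_l-i\zeta)}{\prod_{l<l'}(\sin^2\mu_{l'}-\sin^2\mu_l)}\;\det_{m,l}\big[H_m(e^{2i\mu_l})\big]. \tag{2}
$$

The factor $C(\{\lambda\})$ is explicit, but we only use that it does not depend on $\{\mu\}$. Since the $H_m$ are polynomials, (2) also gives the norm.

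### 2.3 The ground state

Let $h^{(1)}=\Delta-1$ and $h^{(2)}=\Delta+1$. For even $L$, let $h_<<h_>$ be the two boundary fields in increasing order, and let $p_>$ correspond to $h_>$. We use the following description of the ground state for large $L$, taken from [6]; see also [5].

| Type | $L$ | Fields | $N$ | Real roots $\hat N$ |
|---|---|---|---|---|
| (A) | even | $-h^{(1)}<h_><h^{(1)}$ | $L/2$ | $N-1$ |
| (B) | even | $h_<<h^{(1)}<h_><h^{(2)}$ | $L/2$ | $N$ |
| (C) | even | $h_<<h^{(1)}$, $\ h^{(2)}<h_>$ | $L/2$ | $N-1$ |
| (A′) | odd | $h^\pm<h^{(1)}$, $\ h^++h^-<0$ | $(L-1)/2$ | $N$ |

In each case the ground state is unique and is a Bethe state with distinct roots. The real roots lie in $(0,\pi/2)$ and condense with the usual density:

$$
\frac1L\sum_{\text{real roots}}(z_m^n+z_m^{-n})\longrightarrow\frac{2q^n}{1+q^{2n}}\qquad(n\ge0). \tag{3}
$$

In types (A) and (C) the remaining root $\lambda_{\rm BR}$ is a *boundary root*:

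$$
y:=e^{-2i\lambda_{\rm BR}}\approx y^0:=qp_> .
$$

A fifth type, (B′), is the image of (A′) under spin reversal. It has $N=(L+1)/2$.

The formula for $p_\pm$ shows that $q^2<|y^0|<1$. It also shows that $|qp_\pm|<1$, except that $|qp_>|>1$ in type (B). Put $\nu=1$ in type (B) and $\nu=0$ otherwise. Every row of the table then satisfies

$$
N+\hat N+1=L+\nu. \tag{4}
$$

We write $Q=\hat QR$, where $\hat Q$ contains the real roots. If there is a boundary root, we set $\delta=1$, $R=x-x(y)$ and $R^0=x-x(y^0)$. Otherwise $\delta=0$ and $R=R^0=1$.

### 2.4 Two values of the field $h^-$

Let $h^-$ take the values $h_1,h_2$, with parameters $p_1,p_2$, while $h^+$ stays fixed. Subscripts $i,j\in\{1,2\}$ refer to the two ground states, whose roots are $\{\lambda\}$ and $\{\mu\}$. The squared overlap of the normalised states is

$$
S=\frac{\langle\{\lambda\}|\{\mu\}\rangle\,\langle\{\mu\}|\{\lambda\}\rangle}{\langle\{\lambda\}|\{\lambda\}\rangle\,\langle\{\mu\}|\{\mu\}\rangle}.
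$$

Until section 5, both states are of types listed in the table. In particular they have the same $N$.

Let $\Sigma$ consist of those points among $\pm q$, $qp_1$, $qp_2$, $qp_+$ and $q^2/y_j^0$ that lie in the open unit disc. A radius $r<1$ is *admissible* if $\Sigma\subset\{|z|<r\}$.

## 3 Fredholm determinant representation for the overlap

### 3.1 The Baxter operator

For either state, define

$$
A(z)=\frac{\mathsf a(z)}{(z-1/z)\,\big(x(q^2z)-x(z)\big)},\qquad u(z)=A(z)Q(q^2z),
$$

$$
\mathfrak a(z)=-\frac{u(z)}{u(1/z)},\qquad
\tau(z)=\frac{u(z)+u(1/z)}{Q(z)}=\frac{u(1/z)}{Q(z)}\big(1-\mathfrak a(z)\big). \tag{5}
$$

Up to a fixed rational factor, $\tau$ is the transfer matrix eigenvalue. It is holomorphic in $r\le|z|\le1/r$ for admissible $r$. Indeed, the Bethe equations cancel the poles at the roots, and a symmetric function cannot have a simple pole at $z=\pm1$.

For a polynomial $P$ in $x$ of degree less than $N$, put $\phi=P/Q$ and

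$$
\begin{aligned}
DP&=\tau P-A(z)P(q^2z)-A(1/z)P(q^2/z)\\
&=u(1/z)\big[\phi(z)-\phi(q^2/z)\big]+u(z)\big[\phi(z)-\phi(q^2z)\big].
\end{aligned} \tag{6}
$$

Taking $\phi=1/(x-x_m)$ gives $DP_m=H_m$. The $P_m$ form a basis, so $DP$ is always a polynomial in $x$.

Let $G_{ij}$ be the determinant of the map $P\mapsto D_iP\bmod Q_j$ on polynomials of degree less than $N$. The determinant in (2) equals $G_{12}\det[P_m(e^{2i\mu_l})]$. Up to sign, the last factor is the product of the Vandermonde determinants of the two sets of roots in the variable $x$. All factors that depend on only one state cancel in $S$, so

$$
S=\frac{G_{12}G_{21}}{G_{11}G_{22}}. \tag{7}
$$

### 3.2 The eigenvalue near the unit circle

**Lemma 1.** *For either state, $\mathfrak a\approx0$ on $\{q^2<|z|<1\}\setminus\Sigma$. For admissible $r$ and large $L$, the function $\tau$ has no zero in $r\le|z|\le1/r$, and it has a symmetric holomorphic logarithm there.*

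*Proof.* Since $x-x_m=z^{-1}(1-zz_m)(1-z/z_m)$, the limit (3) gives, locally uniformly in $0<|z|<1$,

$$
\frac1L\log|\hat Q(z)|\longrightarrow U(z)=-\frac12\log|z|-\operatorname{Re}\sum_{n\ge1}\frac{2q^nz^n}{n(1+q^{2n})}.
$$

Note that $U(z)+U(q^2z)=2\log|1-qz|-\log|qz|$. On compact subsets of $\{q^2<|z|<1\}\setminus\Sigma$, we have

$$
|\mathfrak a(z)|\le \mathrm{const}\cdot\Big|\frac{z-q}{1-qz}\Big|^{2L}\,\Big|\frac{\hat Q(q^2z)}{\hat Q(q^2/z)}\Big| .
$$

The exponential rate of the right side is

$$
\Gamma(z)=2\log\Big|\frac{z-q}{1-qz}\Big|+U(q^2z)-U(q^2/z)
=\log\frac{|z-q|^2}{q|z|}-U(z)-U(q^2/z).
$$

The first expression vanishes on $|z|=1$. The second is invariant under $z\mapsto q^2/z$, so $\Gamma$ also vanishes on $|z|=q^2$. Between these circles $\Gamma$ is subharmonic, with $\Gamma(q)=-\infty$. It is therefore strictly negative, which proves the first claim.

By (5), $\tau$ now has the same winding number on $|z|=r$ as $A(1/z)\cdot Q(q^2/z)\cdot Q(z)^{-1}$. These three factors have winding numbers $1-L-\nu$, $N$ and $\hat N$, whose sum is zero by (4). By symmetry, the winding number on $|z|=1/r$ is also zero. The argument principle shows that $\tau$ has no zeros in the annulus, and that $\log\tau$ is single-valued. Finally, $\log\tau(z)-\log\tau(1/z)$ is a constant which vanishes at $z=1$. ∎

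### 3.3 Extraction of the eigenvalue

Fix an admissible $r$. Let $\mathcal L$ be the $L^2$ space of the circle $|z|=r$, and let $\mathcal H$ be the closed span of $z,z^2,\dots$, with orthogonal projection $\Pi_+$. For $F=\sum F_nz^n\in\mathcal L$ and $f\in\mathcal H$, define

$$
\Pi F=\sum_{n\ge1}(F_n-F_{-n})z^n,\qquad (\Lambda f)(z)=f(q^2z),\qquad(\Theta f)(z)=f(q^2/z).
$$

The operators $\Pi-\Pi_+$, $\Lambda$ and $\Theta$ are trace class, since their nonzero singular values are $r^{2n}$, $q^{2n}$ and $(q/r)^{2n}$. Also $\Pi\Theta=-\Lambda$.

Let $E_j\subset\mathcal H$ be spanned by the functions $1/(x-x_m)$, where $x_m$ runs over the zeros of $\hat Q_j$. The map $\Pi$ fixes $\mathcal H$ and annihilates symmetric functions holomorphic in $r\le|z|\le1/r$. Suppose that a symmetric function is holomorphic in this annulus except for simple poles at zeros of $\hat Q_j$. Then $\Pi$ returns its polar part, which is an element of $E_j$.

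With $F=P/Q_j$, equation (6) gives $\Pi\big[D_iP/(\tau_iQ_j)\big]=\Pi F-K_{ij}F$, where

$$
K_{ij}F=\Pi\big[s(z)F(q^2/z)+s(1/z)F(q^2z)\big],\qquad
s(z)=\frac{A_i(1/z)\,Q_j(q^2/z)}{\tau_i(z)\,Q_j(z)}. \tag{8}
$$

This definition makes sense for any $F$ holomorphic in $|z|\le q^2/r$. The bracket is symmetric, so $K_{ij}F\in E_j$ by Lemma 1.

**If state $j$ has no boundary root,** the map $P\mapsto\Pi(P/Q_j)$ identifies polynomials modulo $Q_j$ with $E_j$. Division by $\tau_i$ divides the residue at each root by the value of $\tau_i$ there. Hence

$$
G_{ij}=d_{ij}\prod_{\hat Q_j(x_m)=0}\tau_i(z_m),\qquad d_{ij}=\det\nolimits_{\mathcal H}(1-K_{ij}). \tag{9}
$$

The determinants on $E_j$ and on $\mathcal H$ agree because $K_{ij}$ has its range in $E_j$.

**If state $j$ has a boundary root,** write $P/Q_j=f+t/R_j$ with $(f,t)\in E_j\oplus\mathbb C$. These coordinates are $f=\Pi(P/Q_j)$ and $t=(P/\hat Q_j)(y_j)$, and both depend only on $P$ modulo $Q_j$. To normalise the extra row, put

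$$
\omega_i(z)=\frac{z^{L+1}\big(1-\frac1{qz}\big)^{2L}}{z-1/z}\,\frac{\hat Q_i(q^2/z)}{\hat Q_i(z)},\qquad
\ell_{ij}(f,t)=\frac{D_iP}{\omega_i\hat Q_j}(y_j).
$$

The function $\omega_i$ has no zeros or poles in $q^2<|z|<1$. The formula for $G_{ij}$ in (9) acquires the factor $\omega_i(y_j)$, and $d_{ij}$ becomes the determinant of

$$
(f,t)\longmapsto\big(f-K_{ij}(f+t/R_j),\ \ell_{ij}(f,t)\big). \tag{10}
$$

It may be computed on $\mathcal H\oplus\mathbb C$, using any bounded extension of $\ell_{ij}$.

Set $\chi=\tau_1/\tau_2$ and $\theta=\omega_1/\omega_2$. Then (7) becomes the exact formula

$$
S=\mathcal R\;\frac{\theta(y_2)}{\theta(y_1)}\;\frac{d_{12}d_{21}}{d_{11}d_{22}}, \tag{11}
$$

where $\theta(y_j)$ is omitted if state $j$ has no boundary root, and

$$
\mathcal R=\frac{\prod_{\mu_m\text{ real}}\chi(e^{2i\mu_m})}{\prod_{\lambda_m\text{ real}}\chi(e^{2i\lambda_m})}
=\exp\Big[\frac1{2\pi i}\oint_{|z|=r}\log\chi\;\,d\log\frac{\hat Q_1}{\hat Q_2}\Big]. \tag{12}
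$$

The last equality is the residue theorem in the variable $x$. The circle maps to an ellipse running clockwise around $[-2,2]$.

## 4 The thermodynamic limit

We show that every factor of (11) converges exponentially fast. An explicit evaluation is needed only under the following condition:

$$
|qp_1|,|qp_2|<1,\quad\text{and either } \delta_1=\delta_2=0\ \text{ or }\ y_1^0=y_2^0=qp_+. \tag{$*$}
$$

### 4.1 The ratio of the Baxter polynomials

**Lemma 2.** *There is a function $\beta=\sum_{n\ge1}\beta_nz^n$, holomorphic in the unit disc and independent of $L$, such that $z^{\hat N_1-\hat N_2}\hat Q_1/\hat Q_2\approx e^{\beta}$ in this disc. Under $(*)$,*

$$
\beta_n=\frac{q^n(p_1^n-p_2^n)}{n(1+q^{2n})}. \tag{13}
$$

*Proof.* Write $z^{\hat N_1-\hat N_2}\hat Q_1/\hat Q_2=e^{\gamma}$ in the disc, with $\gamma=\sum_{n\ge1}\gamma_nz^n$. By (5) and Lemma 1, on any admissible circle and with suitable branches,

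$$
\log\chi(z)\approx\log\varrho(z)+\gamma(q^2/z)-\gamma(z), \tag{14}
$$

where

$$
\varrho(z)=\Big(\frac zq\Big)^{2(\hat N_1-\hat N_2)}\,\frac{k_1(z)\,R_1^0(q^2/z)\,R_2^0(z)}{k_2(z)\,R_2^0(q^2/z)\,R_1^0(z)}.
$$

The function $\varrho$ does not depend on $L$. It has winding number zero because $\chi$ does, so we can expand $\log\varrho=\sum_{n\in\mathbb Z}\varrho_nz^n$. Since $\log\chi$ is symmetric, its coefficients of $z^n$ and $z^{-n}$ are equal. Hence, uniformly in $n\ge1$,

$$
\gamma_n=\beta_n+O(e^{-cL}r^{-n}),\qquad \beta_n:=\frac{\varrho_n-\varrho_{-n}}{1+q^{2n}}.
$$

The radius $r$ can be taken arbitrarily close to $1$, so $\gamma\approx\beta$ in the unit disc. Under $(*)$ we have $\varrho=(1-qp_1/z)/(1-qp_2/z)$, which gives (13). ∎

By (12) and (14), the factors $\mathcal R$ and $\theta(y_j)$ converge exponentially fast to finite nonzero limits. Under $(*)$, the ratio $\theta(y_2)/\theta(y_1)$ tends to $1$. Moreover, (14) then reads $\log\chi\approx-\beta(z)-\beta(1/z)$, so

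$$
\mathcal R\approx\exp\Big(-\sum_{n\ge1}n\beta_n^2\Big). \tag{15}
$$

Next, put $b=Q_i/Q_j$. The coefficients in (8) are

$$
s(z)=\frac{b(z)}{b(q^2/z)}\,\frac1{1-\mathfrak a_i(z)},\qquad
s(1/z)=-\frac{b(z)}{b(q^2z)}\,\frac{\mathfrak a_i(z)}{1-\mathfrak a_i(z)}.
$$

By Lemma 2, $b$ converges exponentially fast to a finite nonvanishing limit $b^0$ on the circles of radii $r$, $q^2/r$ and $q^2r$. Since $\Theta$ and $\Lambda$ are trace class, Lemma 1 gives

$$
K_{ij}\approx K_{ij}^0:=\Pi\,\frac{b^0(z)}{b^0(q^2/z)}\,\Theta\qquad\text{in trace norm}. \tag{16}
$$

Such estimates pass to determinants by the standard inequality [16]

$$
|\det(1+X)-\det(1+Y)|\le\|X-Y\|_1\,e^{1+\|X\|_1+\|Y\|_1}.
$$

### 4.2 The case of real Bethe roots

Put $J=1-\Theta:\mathcal H\to\mathcal L$ and

$$
\Phi(\beta)=\det\nolimits_{\mathcal H}\big(\Pi\,e^{\beta}Je^{-\beta}\big).
$$

For $i=j$ we have $b^0=1$, so that

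$$
\det(1-K_{ii}^0)=\Phi(0)=\det(1+\Lambda)=\prod_{n\ge1}(1+q^{2n})\ne0.
$$

Under $(*)$, the limit of $Q_1/Q_2$ is $e^\beta$. Hence $\det(1-K^0_{12})=\Phi(\beta)$ and $\det(1-K^0_{21})=\Phi(-\beta)$.

We use the Helton–Howe–Pincus formula [17, 18]. If $X,Y$ are bounded and $[X,Y]$ is trace class, then $e^Xe^Ye^{-X}e^{-Y}-1$ is trace class, and

$$
\det(e^Xe^Ye^{-X}e^{-Y})=e^{\operatorname{tr}[X,Y]}.
$$

**Lemma 3.** *For any $\beta=\sum_{n\ge1}\beta_nz^n$ holomorphic in the unit disc,*

$$
\frac{\Phi(\beta)\Phi(-\beta)}{\Phi(0)^2}=\exp\Big(-\sum_{n\ge1}\frac{n\,q^{2n}\beta_n^2}{1-q^{2n}}\Big).
$$

*Proof.* Write $\beta=v-w$, where

$$
v=\sum_{n\ge1}\frac{\beta_n\,(z^n+q^{2n}z^{-n})}{1-q^{2n}},\qquad
w=\sum_{n\ge1}\frac{q^{2n}\beta_n\,(z^n+z^{-n})}{1-q^{2n}}.
$$

Both series converge for $q^2<|z|<1$. The function $v$ is invariant under $z\mapsto q^2/z$, and $w$ is symmetric. Multiplication by $v$ and by $w$ therefore preserves, respectively, the subspaces

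$$
\operatorname{ran}J=\{F\in\mathcal L:F_{-n}=-q^{2n}F_n\ \ \forall n\},\qquad
\ker\Pi=\{F\in\mathcal L:F_{-n}=F_n\ \ \forall n\}.
$$

Define bounded operators on $\mathcal H$ by $V=\Pi_+vJ$ and $W=\Pi w$. Then $vJ=JV$ and, on all of $\mathcal L$, $\Pi w=W\Pi$. With $M=\Pi J=1+\Lambda$, we obtain

$$
\Pi\,e^{\pm\beta}J=\Pi\,e^{\mp w}e^{\pm v}J=e^{\mp W}Me^{\pm V}.
$$

Multiplication by $e^\beta$ is invertible on $\mathcal H$. Conjugating by it in the second determinant gives

$$
\begin{aligned}
\Phi(\beta)\Phi(-\beta)
&=\det\big(e^{-W}Me^{V}e^{-\beta}\big)\,\det\big(e^{\beta}e^{W}Me^{-V}\big)\\
&=\det\big[(e^{-W}Me^{W})\,(e^{-W}e^{V}e^{W}e^{-V})\,(e^{V}Me^{-V})\big].
\end{aligned}
$$

The operators $V$ and $W$ differ by trace class operators from the Toeplitz operators $T_v=\Pi_+v$ and $T_w=\Pi_+w$. For $m,n\ge1$, the commutator $[T_{z^{-m}},T_{z^n}]$ has rank at most $n$ and trace $n\delta_{mn}$, while powers of the same sign commute. Thus $[V,W]$ is trace class, and

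$$
\operatorname{tr}[V,W]=\sum_{n\ge1}n\,(v_{-n}w_n-v_nw_{-n})=-\sum_{n\ge1}\frac{n\,q^{2n}\beta_n^2}{1-q^{2n}}.
$$

The Helton–Howe–Pincus formula now gives $\Phi(\beta)\Phi(-\beta)=(\det M)^2e^{\operatorname{tr}[V,W]}$. ∎

If $(*)$ holds and all roots are real, then (11), (13), (15) and Lemma 3 yield

$$
S\approx\exp\Big(-\sum_{n\ge1}\frac{n\beta_n^2}{1-q^{2n}}\Big)
=\exp\Big(-\sum_{n\ge1}\frac{(q^{2n}-q^{4n})(p_1^n-p_2^n)^2}{n\,(1-q^{4n})^2}\Big)=:\mathcal F(p_1,p_2). \tag{17}
$$

### 4.3 Cases with a boundary root

It remains to find the limit of the last row of (10).

**Lemma 4.** *Suppose that state $j$ has a boundary root. Put $\hat b=\lim\hat Q_i/\hat Q_j$ and $g=(R_j^0f+t)/\hat b$. Then $\ell_{ij}\approx\ell^0_{ij}$ in norm on $E_j\oplus\mathbb C$, where*

$$
\ell^0_{ij}(f,t)=\lim_{z\to y_j^0}\ \hat b(z)\,k_i(z)\Big[\frac{g(z)-g(q^2/z)}{x(z)-x(q^2/z)}-\delta_i\frac{g(z)}{R_i^0(z)}\Big] \tag{18}
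$$

*is a bounded functional on $\mathcal H\oplus\mathbb C$.*

*Proof.* The expression under the limit is holomorphic in the annulus $q^2/r<|z|<r$. Indeed, the divided difference is regular at $z=\pm q$, and $k_i$ vanishes at the zero of $R_i^0$. Take a small fixed circle around $y_j^0$ which lies in this annulus and avoids $\Sigma$.

By the definition of $\omega_i$,

$$
u_i(1/z)=\omega_i(z)\,\hat Q_i(z)\,\frac{k_i(z)\,R_i(q^2/z)}{x(z)-x(q^2/z)}.
$$

Insert this into the second line of (6), and use $R_i(q^2/z)-R_i(z)=\delta_i\,\big(x(q^2/z)-x(z)\big)$. The first term of $D_iP/(\omega_i\hat Q_j)$ is then exactly the expression in (18), with $\hat Q_i/\hat Q_j$, $R_i$ and $R_j$ in place of their limits. The second term is $\mathfrak a_i$ times a quantity which is $O(\|f\|+|t|)$ on the small circle.

By Lemmas 1 and 2, $D_iP/(\omega_i\hat Q_j)$ therefore differs from the expression in (18) by $O(e^{-cL})(\|f\|+|t|)$ on this circle. Both functions are holomorphic inside it, and both are $O(\|f\|+|t|)$ on it. Cauchy's formula and $y_j\approx y_j^0$ give the claim. ∎

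Extend $\ell_{ij}-\ell_{ij}^0$ by zero on the orthogonal complement of $E_j\oplus\mathbb C$. Together with (16), this shows that the operator (10), minus the identity, converges exponentially fast in trace norm. So in every configuration, $d_{ij}\approx d_{ij}^0$ for a constant $d^0_{ij}$. Formula (18) has three consequences.

**(a) The same boundary root in both states.** Suppose that $y_i^0=y_j^0$, which includes the case $i=j$. Since $p_i\ne p_+$, the function $k_i$ has a simple zero at this point. Hence

$$
\ell^0_{ij}(f,t)=\kappa_i\,t,\qquad \kappa_i=-\lim_{z\to y_i^0}\frac{k_i(z)}{R_i^0(z)}\ne0.
$$

The limit of (10) is triangular, so $d_{ij}^0=\kappa_i\det(1-K_{ij}^0)$.

In particular $d_{11}^0d_{22}^0\neq0$ in every configuration, and therefore $S\approx S^0$ for a constant $S^0$. Under $(*)$ the factors $\kappa_i$ cancel in (11). Thus (17) holds whenever $(*)$ does.

**(b) The root $qp_+$ in only one state.** Suppose that $y_j^0=qp_+$, and that state $i$ has no boundary root tending to this point. The bracket in (18) is then regular at $qp_+$, while $k_i(qp_+)=0$. Hence $\ell^0_{ij}=0$, so $d^0_{ij}=0$ and $S\approx0$. The same zero of the boundary factor underlies the vanishing argument in [1].

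**(c) Both fields larger than $h^+$.** Suppose that $L$ is even and $h^+<h_1,h_2$. Whether state $j$ has a boundary root depends only on $h_j$, and if it has one then $y^0_j=qp_j$.

The function $\varrho$ is therefore independent of $p_+$. So are $\beta$, the operators $K^0_{ij}$, and the limits of $\mathcal R$ and $\theta(y_j)$. In (18), $p_+$ enters only through the nonzero factor $1-p_+/p_j$, which cancels between $d^0_{1j}$ and $d^0_{2j}$. Any two values of $h^+$ have a common admissible radius, so $S^0$ does not depend on $h^+$ in this regime.

## 5 Summary of the results

Write $[a]=(a;q^4,q^4)_\infty=\prod_{m,n\ge0}(1-aq^{4m+4n})$. For $|a|<1$ we have $\log[a]=-\sum_{n\ge1}a^n/\big(n(1-q^{4n})^2\big)$. Expanding the square in (17) gives

$$
\mathcal F(p_1,p_2)=\frac{[p_1^2q^2]\;[p_2^2q^2]\;[p_1p_2q^4]^2}{[p_1^2q^4]\;[p_2^2q^4]\;[p_1p_2q^2]^2}.
$$

The two statements below make up the main result of [1].

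### 5.1 Chains with an odd number of sites

**Theorem (odd $L$).** *Suppose that each pair $(h_j,h^+)$ is of type (A′) or (B′).*

1. *If $h_1,h_2<-h^+$, then $S=\mathcal F(p_1,p_2)+O(e^{-cL})$.*
2. *If $-h^+$ lies strictly between $h_1$ and $h_2$, then $S=0$.*
3. *If $h_1,h_2>-h^+$, then $S=\mathcal F(p_1^{-1},p_2^{-1})+O(e^{-cL})$.*

*Proof.* In case 1 both states are of type (A′), so $(*)$ holds and (17) applies. In case 2 the states have different magnetisations. Case 3 follows from case 1 by spin reversal. ∎

### 5.2 Chains with an even number of sites

**Theorem (even $L$).** *Suppose that each pair $(h_j,h^+)$ is of type (A), (B) or (C), or that this holds after changing the signs of all three fields.*

1. *If $h_1,h_2<h^+$, then $S=\mathcal F(p_1,p_2)+O(e^{-cL})$.*
2. *If $h^+$ lies strictly between $h_1$ and $h_2$, then $S=O(e^{-cL})$.*
3. *If $h_1,h_2>h^+$, then $S=\mathcal F(p_1^{-1},p_2^{-1})+O(e^{-cL})$.*

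*Proof.* The statement is invariant under spin reversal, so we may assume that both pairs appear in the table.

In case 1, $h_>=h^+$ for both states. Either neither has a boundary root or both have $y^0=qp_+$. Thus $(*)$ holds, and (17) applies by (a).

In case 2, the pair with $h_j>h^+$ forces $h^+<h^{(1)}$. The other pair is then of type (A), and only its ground state has a boundary root tending to $qp_+$. Apply (b).

In case 3, (c) allows us to take $h^+<-h^{(2)}$ without changing $S^0$. Spin reversal then produces two pairs of type (C) falling under case 1, with $p_j$ replaced by $p_j^{-1}$. ∎

## 6 Conclusion

The limiting overlap is the exponential of a quadratic form in the coefficients $\beta_n$, which measure the displacement of the Bethe roots under the quench. The transfer matrix eigenvalues contribute $-\sum n\beta_n^2$ to the exponent, and one commutator contributes $-\sum nq^{2n}\beta_n^2/(1-q^{2n})$. A boundary root adds a single row to the determinant. When the two states share this root, the row cancels from the overlap. When only one of them has the root attached to $h^+$, the row makes the overlap vanish in the limit.

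The absence of holes enters through the count (4), which keeps the eigenvalue free of zeros near the unit circle. Excited states and the gapless configurations of the fields are treated neither here nor in [1].
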